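# A short proof of weak–strong uniqueness for the three-dimensional Vlasov–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan, Miot, Moussa and Moyano proved weak–strong uniqueness for Leray solutions of the three-dimensional Vlasov–Navier–Stokes system when one fluid velocity is "well-approximated". We give a short proof that uses no regularity theory for Leray solutions and no approximate solution. It rests on a Loeper-type inequality that needs velocity decay for only one of the two solutions, and on doubling of variables with the Poisson kernel. The proof also removes two hypotheses: the sixth moment and the commutator condition.

## 1. Introduction

### The known theorem

We consider, for $t\in[0,T]$ and $z=(x,v)\in\mathbb R^3\times\mathbb R^3$, the system

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=F,\qquad \operatorname{div}u=0,\\
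&\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v\big((u-v)f\big)=0,
\end{aligned}
\tag{1}
$$

where $\rho=\int f\,dv$, $j=\int vf\,dv$ and $F=j-\rho u$.

Initial data $(f^{\rm in},u^{\rm in})$ are *admissible* if $u^{\rm in}\in L^2$ is divergence-free, $0\le f^{\rm in}\in L^\infty$ and $(1+|v|^2)f^{\rm in}\in L^1$. A *Leray solution* is a distributional solution with these data such that

$$
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad 0\le f\in L^\infty(0,T;L^1\cap L^\infty),
$$

and, for almost every $t$,

$$
\|u(t)\|_2^2+\int|v|^2f(t)\,dz+2\int_0^t\Big(\|\nabla u\|_2^2+\int|v-u|^2f\,dz\Big)
\le\|u^{\rm in}\|_2^2+\int|v|^2f^{\rm in}dz.
\tag{2}
$$

Let $\psi$ be a Schwartz function of integral one, and put $\psi_n=8^n\psi(2^n\cdot)$. Following [9, Definition 1.3], $u$ is *well-approximated* if, for some such $\psi$ and some $\alpha>0$,

$$
\int_0^T\big(\|\psi_n*u\|_\infty^2+\|\nabla(\psi_n*u)\|_\infty\big)\,dt=o(n)\qquad(n\to\infty),
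\tag{A}
$$

$$
\int_0^T\|(\psi_n*u)\otimes(\psi_n*u)-\psi_n*(u\otimes u)\|_2^2\,dt\le C2^{-\alpha n}.
\tag{B}
$$

In [9] the bound in (A) is written $\sum_{m\le n}a_m$ with $a_m\to0$. Such a sum is $o(n)$.

Suppose that the data are admissible and satisfy

$$
u^{\rm in}\in H^s\ \text{ for some }s>0,\qquad f^{\rm in}(x,v)\le C(1+|v|)^{-q}\ \text{ for some }q>4.
\tag{3}
$$

The main theorem of Han-Kwan, Miot, Moussa and Moyano [9, Theorem 1.2] states that if also $|v|^6f^{\rm in}\in L^1$, then two Leray solutions coincide whenever one of the two velocities satisfies (A) and (B).

### The result of this paper

**Theorem 1.** *Let $(f^{\rm in},u^{\rm in})$ be admissible data satisfying (3), and let $(f_1,u_1)$ and $(f_2,u_2)$ be Leray solutions on $[0,T]$ with these data. If $u_1$ satisfies (A), then $(f_1,u_1)=(f_2,u_2)$.*

This contains [9, Theorem 1.2], without the sixth moment and without (B). Our proof covers the whole stated range $q>4$. The proof in [9] uses boundedness of $\int|v|^2f\,dv$, which Lemma B.1 of that paper supplies for $q>5$.

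In Section 4 we deduce uniqueness in the Cannone–Meyer–Planchon class. We do not revisit the existence and stability theorems of [9].

### Earlier proofs

Uniqueness in two dimensions was proved in [8] by combining Loeper's functional [13] with the maximal function. Danchin [4] used this method for three-dimensional Fujita–Kato solutions. The only proof of [9, Theorem 1.2] that we know is the original one, which has two parts.

1. It first shows that *every* Leray solution has $u\in L^1(0,T;L^\infty)$ and bounded velocity moments up to order two. This uses propagation of the sixth moment, a Besov estimate for the nonlinear Duhamel term, and a Littlewood–Paley estimate for the force.
2. Following Chemin [3], it treats $\psi_n*u_1$ as an approximate solution, whose nonlinear error is controlled by (B). It builds a third particle flow from this field and closes four coupled estimates.

More recently, Li [12] proved weak–strong uniqueness on the torus against Lipschitz solutions, for kinetic data compactly supported in velocity. That work also passes through moment propagation and the $L^1_tL^\infty_x$ bound.

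### What is new in the proof

We remove the first part altogether. Pair the particles of the two solutions by their initial state. Where two paired particles are close in phase space, the second solution inherits the velocity decay of the first. Where they are far apart, their distance itself compensates for the missing decay. This gives Loeper's $H^{-1}$ estimate without an $L^\infty$ bound on $\rho_2$ or $u_2$ (Lemma 2).

We replace the second part by a direct estimate of

$$
\iint P(x-y)\,|u_2(x)-u_1(y)|^2\,dx\,dy,
$$

where $P$ is the Poisson kernel of width $2^{-n}$. The convective terms are bounded by this same quantity times a modulus of continuity of $u_1$, with no remainder (Lemma 3). No commutator or third flow appears.

Several ingredients are borrowed. The particle functional and the maximal function come from [13, 8]. The final comparison of $2^{-\gamma n}$ with $e^{o(n)}$ is Chemin's idea [3], as in [9]. Doubling of variables goes back to Kruzhkov [10] and, at positive width, to Kuznetsov [11]; see [14, §6] for its use in weak–strong uniqueness for Euler. Our cubic identity is a two-solution form of that of Duchon and Robert [6]. Kernels with $|x||\nabla P|\le CP$ are used by Bresch and Jabin [2] for compactness.

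## 2. Two classical tools

Besides Sobolev's embedding, Plancherel's theorem and Grönwall's lemma, we use two standard results. Both are also used in [9].

**DiPerna–Lions flows** ([5]; see also [1]). Let $b\in L^1(0,T;W^{1,1}_{\rm loc}(\mathbb R^d;\mathbb R^d))$ have bounded divergence, and assume

$$
\frac{|b|}{1+|z|}\in L^1(0,T;L^1)+L^1(0,T;L^\infty).
$$

Then there is a measurable map $Z(t,z)$ with the following properties.

- For almost every $z$, the curve $Z(\cdot,z)$ is an absolutely continuous solution of $\dot Z=b(t,Z)$, $Z(0)=z$.
- For all $h\ge0$ and $t\in[0,T]$, one has $\int h(Z(t,z))\,dz\le C\int h\,dz$.
- For $f^{\rm in}\in L^1\cap L^\infty$, the push-forward $Z(t)_\#f^{\rm in}$ is the only solution in $L^\infty(0,T;L^1\cap L^\infty)$ of $\partial_tf+\operatorname{div}(bf)=0$ with datum $f^{\rm in}$.

**The pointwise Sobolev inequality** ([7]). For $\phi\in H^1(\mathbb R^3)$ there is $g\ge0$ with $\|g\|_2\le C\|\nabla\phi\|_2$ such that

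$$
|\phi(x)-\phi(y)|\le|x-y|\,\big(g(x)+g(y)\big)
\tag{4}
$$

for all $x,y$ outside a null set. One takes for $g$ a multiple of the maximal function of $|\nabla\phi|$.

## 3. Proof of Theorem 1

Put $w=u_2-u_1$. Constants $C$ may depend on $T$, $\psi$, the data and the two solutions, but never on $n$ or $t$. Brackets $\langle\cdot,\cdot\rangle$ denote the $L^2(\mathbb R^3)$ pairing and its extensions by duality.

Lowering $q$, we may assume $4<q<5$. Since $q+1<6$, we can fix $0<\gamma<\min(s,1)$ such that

$$
H^{1-\gamma}(\mathbb R^3)\subset L^2\cap L^{q+1}.
$$

Suppose $\theta\in L^1$ has integral one and a Lipschitz Fourier transform. Then $|1-\hat\theta(\varepsilon\xi)|\le C(\varepsilon|\xi|)^\gamma$. Hence, with $\theta_\varepsilon=\varepsilon^{-3}\theta(\cdot/\varepsilon)$,

$$
\|\phi-\theta_\varepsilon*\phi\|_{H^\sigma}\le C\varepsilon^\gamma\|\phi\|_{H^{\sigma+\gamma}}\qquad(\sigma\in\mathbb R).
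\tag{5}
$$

### Step 1. A modulus of continuity for $u_1$

Put $U_n=\psi_n*u_1$ and

$$
\Lambda_n(t)=1+\|U_n\|_\infty^2+\|\nabla U_n\|_\infty+2^n\|u_1-U_n\|_\infty .
$$

Convolutions commute, so

$$
U_{m+1}-U_m=(U_{m+1}-\psi_m*U_{m+1})-(U_m-\psi_{m+1}*U_m).
$$

Apply the bound $\|\phi-\psi_m*\phi\|_\infty\le C2^{-m}\|\nabla\phi\|_\infty$ and sum over $m\ge n$. Since $U_m(t)\to u_1(t)$ in $L^2$, we obtain

$$
2^n\|u_1-U_n\|_\infty\le C\sum_{m\ge n}2^{n-m}\|\nabla U_m\|_\infty .
$$

Each integral in (A) is finite, and $\sum_{m\ge n}2^{n-m}m=2n+2$. Therefore (A) gives

$$
\Lambda_n\in L^1(0,T),\qquad \int_0^T\Lambda_n\,dt=o(n).
\tag{6}
$$

In particular $u_1\in L^1(0,T;L^\infty)$, because $\|u_1\|_\infty\le\Lambda_0$.

From now on we write $\varepsilon=2^{-n}$, $U=U_n$ and $\Lambda=\Lambda_n$. Splitting $u_1=U+(u_1-U)$ gives, for almost every $t$,

$$
|u_1(x)-u_1(y)|\le2\Lambda\,(\varepsilon+|x-y|).
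\tag{7}
$$

### Step 2. The particles

For $k=1,2$, the field $b_k=(v,u_k-v)$ belongs to $L^1(0,T;W^{1,1}_{\rm loc})$ and has divergence $-3$. Moreover,

$$
\frac{|b_k|}{1+|z|}\le3+\frac{|u_k|}{|v|}\mathbf 1_{\{|v|<|u_k|\}} .
$$

The last term has $z$-integral $2\pi\|u_k\|_3^3\le C\|u_k\|_2^{3/2}\|\nabla u_k\|_2^{3/2}$, which is integrable in time. Thus $b_k$ has a DiPerna–Lions flow $Z_k=(X_k,V_k)$, and

$$
\dot X_k=V_k,\qquad \dot V_k=u_k(X_k)-V_k,\qquad f_k(t)=Z_k(t)_\#f^{\rm in}.
$$

Preimages of null sets under $X_k(t)$ are null, so the compositions below are well defined. Set

$$
\delta(t,z)=|Z_2(t,z)-Z_1(t,z)|,\qquad d\mu=(1+|v|)f^{\rm in}\,dz,\qquad \|\cdot\|_\mu=\|\cdot\|_{L^2(\mu)}.
$$

The measure $\mu$ is finite. Subtracting the two differential equations and using (7), we find

$$
\partial_t\delta\le4\Lambda(\delta+\varepsilon)+|w(X_2)|,\qquad\delta(0)=0.
\tag{8}
$$

**Lemma 2.** *For $t\in[0,T]$, $k=1,2$ and $\phi\in H^{1-\gamma}$, we have $\|\delta\|_\mu\le C$ and*

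$$
\|\phi(X_k)\|_\mu\le C\|\phi\|_{H^{1-\gamma}},
\tag{9}
$$

$$
\|\rho_2-\rho_1\|_{H^{-1}}+\|j_2-j_1\|_{H^{-1}}\le C\|\delta\|_\mu .
\tag{10}
$$

*Proof.* Since $u_1\in L^1(0,T;L^\infty)$, the equation for $V_1$ gives $|V_1|\le|v|+C$. Also $|V_k|\le|V_1|+\delta$, so

$$
1+|V_k|\le C(1+|v|)(1+\delta).
$$

By (3), $d\mu\le C(1+|v|)^{1-q}dz$. Hence, for every measurable $h\ge0$ on $\mathbb R^3$,

$$
\int\frac{h(X_k)}{(1+\delta)^{q-1}}\,d\mu
\le C\int\frac{h(X_k)}{(1+|V_k|)^{q-1}}\,dz
\le C\int_{\mathbb R^3}h\,dx .
\tag{11}
$$

The last inequality uses the second property of the flow and $q-1>3$.

Let $\|\phi\|_{H^{1-\gamma}}\le1$. Put

$$
G=|\phi(X_k)|\,\mathbf 1_{\{\delta\le|\phi(X_k)|\}},\qquad h=|\phi|^2(1+|\phi|)^{q-1}.
$$

Then $G^2\le h(X_k)(1+\delta)^{1-q}$, and $\int h\,dx\le C$ by the choice of $\gamma$. So (11) gives

$$
|\phi(X_k)|\le\delta+G,\qquad\|G\|_\mu\le C.
\tag{12}
$$

Apply this with $k=2$ and $\phi=w(t)/\|w(t)\|_{H^1}$, taking $\phi=0$ if $w(t)=0$. Inequality (8) with $n=0$ becomes

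$$
\partial_t\delta\le\big(4\Lambda_0+\|w\|_{H^1}\big)\delta+4\Lambda_0+\|w\|_{H^1}G .
$$

Grönwall's lemma along each trajectory gives $\delta\le C\int_0^T(\Lambda_0+\|w\|_{H^1}G)\,dt$. By Minkowski's inequality, $\|\delta\|_\mu\le C$. Now (9) follows from (12) by homogeneity.

To prove (10), let $\phi\in H^1$. Use (4) where $\delta\le1$, and the triangle inequality where $\delta>1$:

$$
|\phi(X_2)-\phi(X_1)|\le\delta\sum_{k=1}^2\Big(g(X_k)\mathbf 1_{\{\delta\le1\}}+|\phi(X_k)|\Big).
$$

By (11) with $h=g^2$, and by (9), the sum has $L^2(\mu)$ norm at most $C\|\phi\|_{H^1}$. Thus

$$
\int|\phi(X_2)-\phi(X_1)|\,d\mu\le C\|\delta\|_\mu\|\phi\|_{H^1}.
\tag{13}
$$

For scalar and vector-valued $\phi$ respectively,

$$
\begin{aligned}
\langle\rho_2-\rho_1,\phi\rangle&=\int\big(\phi(X_2)-\phi(X_1)\big)f^{\rm in}dz,\\
\langle j_2-j_1,\phi\rangle&=\int\Big[V_1\cdot\big(\phi(X_2)-\phi(X_1)\big)+(V_2-V_1)\cdot\phi(X_2)\Big]f^{\rm in}dz .
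\end{aligned}
$$

Since $(1+|V_1|)f^{\rm in}dz\le C\,d\mu$, estimate (10) follows from (13) and (9). ∎

Define $Q(t)=\|\delta(t)+\varepsilon\|_\mu^2$, which is bounded by Lemma 2. Multiply (8) by $2(\delta+\varepsilon)$, integrate, and use (9):

$$
Q(t)\le C\varepsilon^2+C\int_0^t\big(\Lambda Q+Q^{1/2}\|w\|_{H^1}\big).
\tag{14}
$$

### Step 3. The fluid

We first extract the fluid part of the energy inequality. Put $R_k=V_k-u_k(X_k)$. By (2), $R_k\in L^2(f^{\rm in}dz\,dt)$. Since $\langle F_k,\phi\rangle=\int R_k\cdot\phi(X_k)f^{\rm in}dz$, estimate (9) shows that

$$
F_k\in L^2(0,T;H^{\gamma-1}).
\tag{15}
$$

Along trajectories, $\partial_t|V_k|^2=-2|R_k|^2-2R_k\cdot u_k(X_k)$. Both terms on the right are integrable against $f^{\rm in}dz\,dt$. Integrating this identity and subtracting it from (2), we get, for almost every $t$,

$$
\|u_k(t)\|_2^2+2\int_0^t\|\nabla u_k\|_2^2\le\|u^{\rm in}\|_2^2+2\int_0^t\langle F_k,u_k\rangle .
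\tag{16}
$$

Now let $P(x)=\pi^{-2}\varepsilon\,(\varepsilon^2+|x|^2)^{-2}$ be the Poisson kernel. It is even and positive, and $\hat P(\xi)=e^{-\varepsilon|\xi|}$, so (5) applies to it. Direct differentiation gives

$$
(\varepsilon+|x|)\,|\nabla P(x)|\le8P(x).
\tag{17}
$$

For vector- or matrix-valued $a,b\in L^2$, define

$$
D(a,b)=\iint P(x-y)|b(x)-a(y)|^2dx\,dy=\|a\|_2^2+\|b\|_2^2-2\langle P*a,b\rangle .
$$

Since $0\le\hat P\le1$, Plancherel's theorem gives

$$
D(a,b)=\int\Big[\hat P\,|\hat a-\hat b|^2+(1-\hat P)\big(|\hat a|^2+|\hat b|^2\big)\Big]\frac{d\xi}{(2\pi)^3}\ \ge\ \frac12\|a-b\|_2^2 .
\tag{18}
$$

Put $E(t)=D(u_1(t),u_2(t))$. Then $E$ is essentially bounded, and $\|w\|_2^2\le2E$.

**Lemma 3.** *For almost every $t$,*

$$
E(t)+\int_0^t\|\nabla w\|_2^2\le C\varepsilon^\gamma+\int_0^t\big(C\Lambda E+2\langle F_2-F_1,w\rangle\big).
\tag{19}
$$

*Proof.* We have $\|u_k\otimes u_k\|_2\le C\|u_k\|_{H^1}^2$. Together with (15) and the fluid equation projected on divergence-free fields, this gives $u_k\in W^{1,1}(0,T;H^{-1})$, with $u_k(0)=u^{\rm in}$.

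Convolution with $P$ maps $H^{-1}$ boundedly into $H^1$ and preserves divergence-free fields. The product rule therefore applies to $\langle P*u_1,u_2\rangle$. Testing the equation for $u_1$ with $P*u_2$, and that for $u_2$ with $P*u_1$, gives

$$
\frac d{dt}\langle P*u_1,u_2\rangle=-2\langle P*\nabla u_1,\nabla u_2\rangle+N+\langle F_1,P*u_2\rangle+\langle F_2,P*u_1\rangle .
\tag{20}
$$

Here $N$ is the sum of the two convective terms. Since $\nabla P$ is odd,

$$
N=\iint\kappa(x,y)\;u_1(y)\cdot u_2(x)\,dx\,dy,
$$

where

$$
\kappa(x,y)=W(x,y)\cdot\nabla P(x-y),\qquad W(x,y)=u_2(x)-u_1(y).
$$

Add (16) for $k=1,2$ and subtract twice the time integral of (20):

$$
\begin{aligned}
E(t)+2\int_0^tD(\nabla u_1,\nabla u_2)\le{}&D(u^{\rm in},u^{\rm in})+2\int_0^t\big(\langle F_2-F_1,w\rangle-N\big)\\
&+2\int_0^t\big(\langle F_1,u_2-P*u_2\rangle+\langle F_2,u_1-P*u_1\rangle\big).
\end{aligned}
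$$

By (18), the left side dominates the left side of (19). By (5) and $u^{\rm in}\in H^\gamma$,

$$
D(u^{\rm in},u^{\rm in})=2\langle u^{\rm in}-P*u^{\rm in},u^{\rm in}\rangle\le C\varepsilon^\gamma .
$$

By (5) again, $\|u_k-P*u_k\|_{L^2(0,T;H^{1-\gamma})}\le C\varepsilon^\gamma$. In view of (15), the last integral is therefore at most $C\varepsilon^\gamma$.

It remains to show that $|N|\le C\Lambda E$. Both velocities are divergence-free, so

$$
\int\kappa(x,y)\,dx=\int\kappa(x,y)\,dy=0 .
$$

In the integral defining $-2N$, we may thus add to $-2u_1(y)\cdot u_2(x)$ the functions $|u_1(y)|^2$ and $|u_2(x)|^2-|w(x)|^2$. All these integrals converge absolutely for almost every $t$, because $u_k(t)\in L^3$ and $\nabla P\in L^1$. Hence

$$
-2N=\iint\kappa\,\big(|W|^2-|w(x)|^2\big)\,dx\,dy
=\iint\kappa\;\big(u_1(x)-u_1(y)\big)\cdot\big(W+w(x)\big)\,dx\,dy .
$$

By (7), (17) and the Cauchy–Schwarz inequality,

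$$
2|N|\le16\Lambda\iint P(x-y)\,|W|\,\big(|W|+|w(x)|\big)\,dx\,dy
\le16\Lambda\big(E+E^{1/2}\|w\|_2\big)\le C\Lambda E .
$$

This proves (19). ∎

### Step 4. Conclusion

Write

$$
F_2-F_1=(j_2-j_1)-(\rho_2-\rho_1)U-(\rho_2-\rho_1)(u_1-U)-\rho_2w,
$$

and pair this identity with $w$. By (10), the first two terms contribute at most

$$
CQ^{1/2}\big(\|w\|_{H^1}+\|U\cdot w\|_{H^1}\big)\le CQ^{1/2}\big(\Lambda^{1/2}\|\nabla w\|_2+\Lambda\|w\|_2\big).
$$

By (9) and (5), the third contributes at most

$$
\sum_{k=1}^2\|(u_1-U)(X_k)\|_\mu\,\|w(X_k)\|_\mu\le C\varepsilon^\gamma\|u_1\|_{H^1}\|w\|_{H^1},
$$

whose time integral is at most $C\varepsilon^\gamma$. The fourth contribution is nonpositive.

Adding (14) and (19) now gives

$$
(E+Q)(t)+\int_0^t\|\nabla w\|_2^2
\le C\varepsilon^\gamma+C\int_0^t\Big[\Lambda(E+Q)+(\Lambda Q)^{1/2}\|\nabla w\|_2\Big].
$$

By Young's inequality, the last term is absorbed by the dissipation at the cost of a further multiple of $\Lambda Q$. Grönwall's lemma and (6) then yield, for almost every $t$ and every $n$,

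$$
\tfrac12\|w(t)\|_2^2+\|\delta(t)\|_\mu^2\le(E+Q)(t)\le C\,2^{-\gamma n}\exp\Big(C\int_0^T\Lambda_n\Big)=C\,2^{-\gamma n}e^{o(n)} .
$$

The left side does not depend on $n$, and the right side tends to zero. Hence $u_1=u_2$, and $Z_1(t)=Z_2(t)$ holds $\mu$-almost everywhere. Since $f_k(t)=Z_k(t)_\#f^{\rm in}$, we also have $f_1=f_2$. This proves Theorem 1. ∎

## 4. The Cannone–Meyer–Planchon class

Choose $\psi$ with $\hat\psi$ compactly supported and equal to one near the origin. Let $\Delta_0u=\psi*u$ and $\Delta_mu=(\psi_m-\psi_{m-1})*u$, for $m\ge1$, be the dyadic blocks of $u$.

For $3<p<\infty$, the class $\dot{\mathbb B}_p(T)$ of [9] is the closure of $C^\infty([0,T];\mathcal S)$ in $\widetilde L^\infty_T\dot B^{-1+3/p}_{p,\infty}\cap\widetilde L^1_T\dot B^{1+3/p}_{p,\infty}$. By this definition, its elements satisfy

$$
c_m:=2^{m(-1+3/p)}\|\Delta_mu\|_{L^\infty(0,T;L^p)}+2^{m(1+3/p)}\|\Delta_mu\|_{L^1(0,T;L^p)}\longrightarrow0 .
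\tag{21}
$$

To verify (B) for this class, [9] invokes a commutator lemma of Chemin. We only need (A), which follows from Bernstein's inequality and also holds for $p=\infty$.

**Corollary 4.** *Let the data be admissible and satisfy (3). Suppose that a Leray solution $(f,u)$ satisfies (21) for some $3<p\le\infty$, as is the case when $u\in\dot{\mathbb B}_p(T)$. Then it is the only Leray solution on $[0,T]$ with these data.*

*Proof.* Each $c_m$ is finite, since $u\in L^\infty(0,T;L^2)$. Bernstein's inequality gives

$$
2^{-m}\|\Delta_mu\|_{L^\infty_tL^\infty_x}+2^m\|\Delta_mu\|_{L^1_tL^\infty_x}+\|\nabla\Delta_mu\|_{L^1_tL^\infty_x}\le Cc_m .
$$

Write $\psi_n*u=\sum_{m=0}^n\Delta_mu$ and expand the square. In each product, estimate the lower frequency in $L^\infty_tL^\infty_x$ and the higher one in $L^1_tL^\infty_x$. This gives

$$
\int_0^T\big(\|\psi_n*u\|_\infty^2+\|\nabla(\psi_n*u)\|_\infty\big)dt
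\le C\sum_{0\le l\le m\le n}2^{l-m}c_lc_m+C\sum_{m=0}^nc_m
\le C\sum_{m=0}^nc_m=o(n).
$$

Thus (A) holds, and Theorem 1 applies. ∎
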